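\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Crowns of Bounded Width and an Independence Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An independent set $I$ is a \textit{$k$-crown} if it is a maximum independent set of the subgraph induced on $I\cup N(I)$, and this subgraph has KE-pathwidth at most $k$. This width is zero exactly for K\"onig-Egerv\'ary graphs. It is bounded whenever the pathwidth is bounded, and whenever the difference between the vertex covering and matching numbers is bounded. For each fixed $k$, every graph has a canonical decomposition into two subgraphs over which the independence number is additive, where the first contains every $k$-crown and its neighbors, and the second has no non-empty $k$-crown. The decomposition, and a maximum independent set of the first subgraph, can be found in polynomial time. The case $k=0$ is Larson's independence decomposition. With treewidth in place of pathwidth the same holds in quasi-polynomial time. The degree of the polynomial must grow with $k$ unless $\mathrm{FPT}=\mathrm{W}[1]$, and the corresponding problem is NP-hard for every minor-closed class of unbounded treewidth.
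\end{abstract}

\maketitle

\section{Introduction}

A set of pairwise non-adjacent vertices of a graph is \emph{independent}. Although it is NP-hard to find a maximum independent set (MIS) \cite{GJ}, a part of one can often be found efficiently. Larson \cite{Lars11} showed that every graph splits canonically into a K\"onig-Egerv\'ary part, where the problem is easy, and an irreducible part, and that the two parts can be solved separately. Here this is shown to be the first of an infinite sequence of canonical decompositions, each computable in polynomial time. The later ones also remove pieces that are nearly K\"onig-Egerv\'ary, pieces of bounded pathwidth, and combinations of the two. Nothing is assumed about the order of a piece, the number of vertices through which it is attached, or the rest of the graph.

Graphs are finite and simple. The order, independence number and matching number of $G$ are $n$, $\alpha$ and $\mu$. For $U\subseteq V(G)$, the set of vertices with a neighbor in $U$ is $N(U)$ or $N_G(U)$, and $N[U]=U\cup N(U)$. The subgraph induced on $U$ is $G[U]$. Also $U^c=V(G)\setminus U$ and $G-U=G[U^c]$. We abbreviate $\alpha(G[U])$ to $\alpha(U)$, and do the same for other invariants.

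A graph is \emph{K\"onig-Egerv\'ary} (KE) if $\alpha+\mu=n$. It is \emph{independence irreducible} if $|N(I)|>|I|$ for every non-empty independent set $I$. An independent set is \emph{critical} if it maximizes $|I|-|N(I)|$ among independent sets.

\begin{thm}\label{t:larson} (Larson, \cite{Lars07,Lars11})
Let $I_c$ be a critical independent set of $G$ of maximum cardinality. The set $L=L(G)=N[I_c]$ does not depend on the choice of $I_c$. The graph $G[L]$ is KE and has $I_c$ as a MIS, the graph $G-L$ is independence irreducible, and $\alpha(G)=\alpha(L)+\alpha(L^c)$. Such a set $I_c$ can be found in polynomial time.
\end{thm}

A set $I$ is a \emph{local maximum independent set} if it is a MIS of $G[N[I]]$. In that case $I$ together with any MIS of $G-N[I]$ is a MIS of $G$ \cite{NT}. Theorem \ref{t:larson} accounts for the local maximum independent sets for which $G[N[I]]$ is KE; these are the \emph{crowns} \cite{LM22}. Since every MIS is a local maximum independent set, an efficient extension must keep some restriction on $G[N[I]]$. Ours is as follows.

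The \emph{fractional independence number} $\alpha_f$ is the maximum of $\sum_v x_v$ over weightings $x:V(G)\to[0,1]$ with $x_u+x_v\le 1$ for each edge $uv$. The maximum is attained with all weights in $\{0,\frac12,1\}$ (see \cite{NT}). So the \emph{defect} $\delta=2(\alpha_f-\alpha)$ is a non-negative integer. Clearly $\delta\le 2(n-\alpha-\mu)$, and it is well known that $\delta=0$ exactly for KE graphs.

A \emph{tree decomposition} of a graph $H$ is a family of \emph{bags} $W_i\subseteq V(H)$, indexed by the nodes of a tree, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. It is a \emph{path decomposition} if the tree is a path. Let $\partial_i$ be the set of vertices of $W_i$ that also lie in another bag. For an independent set $A\subseteq\partial_i$ let
\[
C_i(A)=W_i\setminus(\partial_i\cup N(A)).
\]
The decomposition has \emph{KE-width} at most $k$ if $|\partial_i|\le k$ and $\delta(C_i(A))\le k$ for all $i$ and all such $A$. The \emph{KE-treewidth} and \emph{KE-pathwidth} of $H$ are the least KE-widths of its tree and path decompositions. Both are zero exactly when $H$ is KE. The KE-pathwidth is at most $k$ in each of the following cases:
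\begin{itemize}
\item $\delta(H)\le k$ (use one bag);
\item $H$ has pathwidth less than $k$ (repeat every bag, so that each $C_i(A)$ is empty);
\item $H-Z$ is bipartite for a set $Z$ of at most $k$ vertices (use the bags $V(H)$ and $Z$).
\end{itemize}
In the same way, treewidth less than $k$ implies KE-treewidth at most $k$.

A \emph{$k$-crown} of $G$ is a local maximum independent set $I$ for which $G[N[I]]$ has KE-pathwidth at most $k$. A graph is \emph{$k$-irreducible} if it has no non-empty $k$-crown. So $0$-irreducible means independence irreducible. The main result, Theorem \ref{t:main}, finds in time $n^{O(k^2+1)}$ a local maximum independent set $J$ such that $N[J]$ contains $N[I]$ for every $k$-crown $I$, and $G-N[J]$ is $k$-irreducible.

For an example, let $H$ have vertices $1,\dots,3m$, two being adjacent if they differ by $1$ or $2$, and let $I=\{2,5,\dots,3m-1\}$. Take any other graph whose vertices can be partitioned into triangles, and join it to $V(H)\setminus I$ by arbitrary edges. The resulting graph $G$ is partitioned into triangles, so $L(G)=\emptyset$. But $H$ has pathwidth $2$, so $I$ is a $3$-crown and Theorem \ref{t:main} removes all of $H$.

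Theorem \ref{t:larson} builds on work of Zhang \cite{Zhan} and of Butenko and Trukhanov \cite{BT}. It has linear programming counterparts in \cite{NT,PQ,BP}. The closest later work is that of Levit and Mandrescu, who extended Larson's exchange argument to crowns \cite{LM22} and then to all local maximum independent sets \cite{LM26}. They ask in \cite{LM26} for a theory of canonical decompositions based on this exchange, and for algorithmic uses of it. Lemma \ref{l:exchange} below is their exchange argument, applied to a relaxation of $\alpha$.

Among algorithmic results, a MIS can be found in time $2^{O(\delta)}n^{O(1)}$, where $\delta$ is the defect of the \emph{whole} graph \cite{LNRRS}. The reduction rules used there treat independent sets with $|N(I)|\le |I|+1$. Protrusion replacement \cite{BFLPST} treats pieces of bounded treewidth that are attached through boundedly many vertices. Antlers \cite{DJ}, an analogue of crowns for feedback vertex sets, can be found when their head, the analogue of $N(I)$, has bounded size. Shekhovtsov \cite{Shek} and Swoboda et al.\ \cite{SSKSS} use linear relaxations to certify parts of optimal solutions, as is done here. Their guarantees are relative to a given candidate solution, or require the partial solution to be unique. Here no candidate is given. The graph $G[N[I]]$ may have exponentially many maximum independent sets, with $I$ the only one that has no neighbor outside $N[I]$. The definition of KE-width is modeled on the hybrid width parameters of \cite{EGHK,JKW}.

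\section{An Independence Decomposition for Each Width}\label{s:decomposition}

Local optimality will be certified by the Sherali-Adams relaxation \cite{SA}. For $\ell\ge2$, an \emph{$\ell$-system} on a graph assigns to each set $S$ of at most $\ell$ vertices a probability distribution $p_S$ on the independent subsets of $S$. It is required that, for $S'\subseteq S$, intersection with $S'$ carries $p_S$ to $p_{S'}$. The \emph{weight} of a vertex $v$ is $p_{\{v\}}(\{v\})$, and $\rho_\ell$ is the largest total weight of an $\ell$-system. This is the value of a linear program of size $n^{O(\ell)}$. We have $\alpha\le\rho_\ell\le\rho_2=\alpha_f$.

Each of the invariants $g=\rho_\ell$, including $g=\alpha_f$, satisfies
\begin{align}
g(U\cup U')&\le g(U)+g(U'),\label{e:sub}\\
g(U')+|R|&\le g(U)\quad\text{if $R\subseteq U$ is independent and $U'\subseteq U\setminus N[R]$.}\label{e:sup}
\end{align}
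For \eqref{e:sub}, restrict a system to $U$ and to $U'$. For \eqref{e:sup}, extend a system on $U'$ by always including the vertices of $R$ and never including the other new vertices.

Systems can also be \emph{conditioned}. Let $|Q|\le\ell-2$ and $p_Q(A)>0$. Conditioning each $p_{S\cup Q}$ on the event that the random set meets $Q$ in $A$ gives an $(\ell-|Q|)$-system. In it the vertices of $A$ have weight $1$, and those of $(Q\setminus A)\cup N(A)$ have weight $0$. The original weights are the averages, with respect to $p_Q$, of the conditioned weights.

\begin{lem}\label{l:drop}
If $v$ is a vertex of a graph $F$ and $v\notin L(F)$, then both $\alpha_f(F-v)$ and $\alpha_f(F-N[v])+1$ are at most $\alpha_f(F)-\frac12$.
\end{lem}

\begin{proof}
Let $L=L(F)=N[I_c]$ and $C=V(F)\setminus L$. Putting weight $1$ on $I_c$, $0$ on $N(I_c)$ and $\frac12$ on $C$ shows that $\alpha_f(F)\ge\alpha(L)+|C|/2$.

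Each of the two numbers in the statement is the total of a feasible $\{0,\frac12,1\}$-weighting $x$ of $F$ with $x_v\ne\frac12$. The total on $L$ is at most $\alpha_f(L)=\alpha(L)$. Let $C_0$ and $C_1$ be the sets of vertices of $C$ of weight $0$ and $1$. The set $C_1$ is independent and its neighbors in $C$ lie in $C_0$. If $C_1\neq\emptyset$ then $|C_0|>|C_1|$ by irreducibility. If $C_1=\emptyset$ the same holds because $v\in C_0$. So the total on $C$ is at most $(|C|-1)/2$.
\end{proof}

The next lemma combines two known arguments: that of Lov\'asz and Schrijver \cite{LS} for bounded defect, and the standard one for bounded treewidth (see \cite{BO}). For a tree decomposition of $H$, write $B=\bigcup_i\partial_i$. Then $\partial_i=W_i\cap B$. The \emph{interiors} $W_i\setminus\partial_i$ partition $V(H)\setminus B$, and all neighbors in $H$ of the interior of $W_i$ lie in $W_i$.

\begin{lem}\label{l:exact}
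If $H$ has KE-treewidth at most $k$, then $\rho_{2k+2}(H)=\alpha(H)$.
\end{lem}

\begin{proof}
We first show, by induction on $d\geq 0$, that every graph $F$ satisfies
\[
\rho_{d+2}(F)\le\max\{\alpha(F),\ \alpha_f(F)-d/2\}.
\]
This is clear if $d=0$ or $F$ is KE. Otherwise choose $v\notin L(F)$. Conditioning on $\{v\}$ gives
\[
\rho_{d+2}(F)\le\max\{\rho_{d+1}(F-v),\ \rho_{d+1}(F-N[v])+1\},
\]
and the induction hypothesis and Lemma \ref{l:drop} complete the step. In particular, $\rho_{k+2}(F)=\alpha(F)$ when $\delta(F)\le k$.

Now take a $(2k+2)$-system on $H$ and a tree decomposition of KE-width at most $k$. The sets $\partial_i$ form a tree decomposition of $H[B]$. Root the tree. Moving away from the root, sample a subset of each $\partial_i$ from $p_{\partial_i}$, conditioned on the choices already made for the vertices shared with the parent bag. This gives a random independent set $A\subseteq B$ such that each $A\cap\partial_i$ has distribution $p_{\partial_i}$. The expected size of $A$ is the weight of $B$.

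Add to $A$ a MIS of each $C_i(A\cap\partial_i)$. The resulting set is independent. By conditioning on $\partial_i$, the weight of the interior of $W_i$ is at most the expectation of $\rho_{k+2}(C_i(A\cap\partial_i))=\alpha(C_i(A\cap\partial_i))$. So the total weight of the system is at most the expected size of an independent set of $H$.
\end{proof}

From now on $G$ and $k$ are fixed and $\rho=\rho_{2k+2}$. Let $F$ be an induced subgraph of $G$. A set $U\subseteq V(F)$ is a \emph{region} of $F$, with \emph{generator} $I$, if $I\subseteq U$ is independent, $N_F[I]\subseteq U$ and $\rho(U)\le|I|$. Then $\rho(U)=\alpha(U)=|I|$. So $U=N_F[I]$, and $I$ is a local maximum independent set of $F$. The set $L(F)$ is a region of $F$. By Lemma \ref{l:exact}, so is $N_F[I]$ for every $k$-crown $I$ of $F$.

A set $U'\subseteq U$ is a \emph{residue} of $U$ if there is an independent set $R\subseteq U$, called a \emph{witness}, with $U'\cap N[R]=\emptyset$ and $\alpha(U')+|R|=\alpha(U)$. A residue of a residue of $U$ is a residue of $U$, since the two witnesses can be united. By \eqref{e:sup}, a residue $U'$ of $U$ has $\delta(U')\le\delta(U)$.

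\begin{lem}\label{l:exchange} (The Exchange Lemma; compare \cite{Lars11,LM26})
Let $X$ be a region of $F$ with generator $J$.
\begin{enumerate}
\item If $U$ is a region of $F-X$ with generator $I$, then $X\cup U$ is a region of $F$ with generator $J\cup I$.
\item If $U$ is a region of $F$ with generator $I$, then $U\setminus X$ is a region of $F-X$ with generator $I\setminus X$. It is a residue of $U$, and $\rho(U\setminus X)=|I|-|J\cap U|$.
\end{enumerate}
In particular, a union of two regions of $F$ is a region of $F$, with generator $J\cup(I\setminus X)$ in the notation of (2).
\end{lem}

\begin{proof}
In (1), $J\cup I$ is independent because $N_F[J]=X$, and \eqref{e:sub} gives the rest.

In (2), $(J\cap U)\cup(I\setminus X)$ is an independent subset of $U$, so $|J\cap U|\le|I\cap X|$. By symmetry equality holds. Now \eqref{e:sup}, with $R=J\cap U$, gives $\rho(U\setminus X)\le|I|-|J\cap U|=|I\setminus X|$. Also $N_{F-X}[I\setminus X]\subseteq U\setminus X$. So $I\setminus X$ generates $U\setminus X$, and $R$ is a witness.
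\end{proof}

The decomposition is constructed by keeping one region for each way of making a few assumptions about the independent set. Let $K\geq 0$ be an integer, to be chosen later. A \emph{state} is a pair $s=(A_s,S_s)$ with $A_s\subseteq S_s\subseteq V(G)$, where $A_s$ is independent and $|S_s|\le K$. It represents the assumption that the independent set meets $S_s$ in $A_s$. Put
\[
D_s=S_s\cup N(A_s),\qquad G_s=G-D_s.
\]
A state $t$ \emph{extends} $s$ if $S_s\subseteq S_t$ and $A_s=A_t\cap S_s$. In that case $D_s\subseteq D_t$ and $A_t\setminus A_s\subseteq V(G_s)$.

Each state $s$ holds a set $X_s\subseteq V(G_s)$, initially empty. Put
\[
Y_s=D_s\cup X_s,\qquad F_s=G-Y_s.
\]
In one \emph{round}, all of the following offers are computed from the current sets.
\begin{enumerate}
\item[(R1)] The set $X_s\cup L(F_s)$ is offered to $s$.
\item[(R2)] If $t$ extends $s$ and $S_t\cap X_s=\emptyset$, then $X_s\setminus D_t$ is offered to $t$.
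\item[(R3)] If $t$ extends $s$ and $\rho(Y_t\setminus D_s)\le\rho(X_t)+|A_t\setminus A_s|$, then $Y_t\setminus D_s$ is offered to $s$.
\end{enumerate}
Then each $X_s$ is replaced by the union of the sets offered to $s$. Rounds are repeated until nothing changes. Thus (R2) makes new assumptions, and (R3) discards assumptions that have become unnecessary.

\begin{lem}\label{l:procedure}
At all times $X_s$ is a region of $G_s$. The final sets, together with generators, can be computed in time $n^{O(K+k+1)}$.
\end{lem}

\begin{proof}
Suppose that each $X_s$ is a region with a known generator $J_s$. By the Exchange Lemma it is enough to exhibit a generator for each offer. For (R1), add to $J_s$ a maximum critical independent set of $F_s$.

In (R2), the vertices of $A_t\setminus A_s$ lie in $G_s$ and outside $X_s$, so they have no neighbors in $J_s$. Hence $J_s\cap D_t=\emptyset$. Since $\rho(X_s\setminus D_t)\le\rho(X_s)$, the set $J_s$ generates $X_s\setminus D_t$ in $G_t$.

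In (R3), $J_t\cup(A_t\setminus A_s)$ is an independent set of $G_s$ whose closed neighborhood lies in $Y_t$. The inequality in (R3) says that it generates $Y_t\setminus D_s$.

There are at most $(2n+1)^K$ states. No set ever shrinks, so there are at most $n(2n+1)^K+1$ rounds. A round takes time $n^{O(k+1)}$ for each pair of states.
\end{proof}

From now on $X_s$, $Y_s$ and $F_s$ have their final values. So $X_s$ contains every set offered to $s$. In particular, every $F_s$ is independence irreducible, by (R1).

Let $U$ be a region of $F_s$ with a chosen generator $I$. For $Q\subseteq U$ with $|S_s|+|Q|\le K$, write
\[
s+Q=(A_s\cup(I\cap Q),\ S_s\cup Q).
\]
This is a state extending $s$, and (R2) applies to $s$ and $s+Q$. Say that $Q$ \emph{shields} a set $P\subseteq U$ if every neighbor in $U$ of a vertex of $P\setminus Q$ lies in $P\cup Q$.

The regions held by the procedure may reach far outside $U$, and their generators may disagree with $I$. The next lemma shows that assumptions made behind a shield can be discarded all the same.

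\begin{lem}\label{l:shield} (The Shield Lemma)
Let $U$ be a region of $F_s$ with generator $I$. Suppose that $Q\subseteq U$ shields $P\subseteq U$, and that $|S_s|+|Q|\le K$. Let $P_0=P\setminus(Q\cup N(I\cap Q))$.
\begin{enumerate}
\item $P\setminus Y_{s+Q}$ is a region of $F_{s+Q}$ and a residue of $P_0$, and $P_0$ is a residue of $U$.
\item If $Q'\subseteq P$, $|S_s|+|Q\cup Q'|\le K$ and $P\subseteq Y_{s+(Q\cup Q')}$, then $P\subseteq Y_{s+Q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=s+Q$, so that $P_0=P\setminus D_r$. By (R2), the set $X'=X_s\setminus D_r$ is a region of $G_r$ contained in $X_r$. Let $F'=G_r-X'=G-(Y_s\cup D_r)$.

Let $I_0=I\cap(P\setminus Q)=I\cap P_0$. Each vertex of $I\setminus I_0$ lies in $I\cap Q$ or in $U\setminus(P\cup Q)$, and so has no neighbor in $P_0$. By \eqref{e:sup}, $\rho(P_0)\le|I|-|I\setminus I_0|=|I_0|$. Also $N_G[I_0]\subseteq Y_s\cup P\cup Q$, so $N_{F'}[I_0]\subseteq P_0$. Hence $P_0$ is a region of $F'$ with generator $I_0$, and it is a residue of $U$ with witness $I\setminus I_0$.

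By the Exchange Lemma in $G_r$, the set $X_r\setminus X'$ is also a region of $F'$. By the Exchange Lemma in $F'$, the set $P_0\setminus X_r=P\setminus Y_r$ is a region of $F'-(X_r\setminus X')=F_r$ and a residue of $P_0$. This gives (1).

For (2), let $t=s+(Q\cup Q')$ and $A=A_t\setminus A_r=I_0\cap Q'$. Then $t$ extends $r$, and $D_t=D_r\cup Q'\cup N(A)$. Let $J'$ generate $X'$. By the Exchange Lemma, $Z=X'\cup P_0$ is a region of $G_r$ with generator $M=J'\cup I_0$. Since $Q'\subseteq P$ and $A\subseteq M$, we have $D_t\setminus D_r\subseteq Z$. Since $M$ is independent and $J'\cap U=\emptyset$, we have $M\cap D_t=A$. It follows from \eqref{e:sup} that $Z\setminus D_t$ is a region of $G_t$ with generator $M\setminus A$.

This region is contained in $X_t$, because $X_s\subseteq Y_t$ by (R2) and $P\subseteq Y_t$ by hypothesis. So the Exchange Lemma in $G_t$ gives
\[
\rho(X_t\setminus Z)=\rho(X_t)-|M\setminus A|.
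\]
Moreover $Y_t\setminus D_r=Z\cup(X_t\setminus Z)$. By \eqref{e:sub},
\[
\rho(Y_t\setminus D_r)\le|M|+\rho(X_t)-|M\setminus A|=\rho(X_t)+|A|.
\]
Thus (R3) offers $Y_t\setminus D_r$ to $r$, and $P\subseteq Y_t\subseteq Y_r$.
\end{proof}

The empty set shields $U$, and $U\cap Y_s=\emptyset$. So part (2) has the following special case:
\begin{equation}\label{e:finish}
\text{if $U\subseteq Y_{s+Q}$ for some $Q\subseteq U$ with $|S_s|+|Q|\le K$, then $U=\emptyset$.}
\end{equation}

\begin{lem}\label{l:defect}
If $U$ is a region of $F_s$ and $|S_s|+\delta(U)\le K$, then $U=\emptyset$.
\end{lem}

\begin{proof}
We use induction on $\delta(U)$, for all states at once. Let $I$ generate $U$. If $\delta(U)=0$ then $|I|=\alpha_f(U)\ge|U|/2$, that is, $|I|\ge|N_{F_s}(I)|$. Since $F_s$ is independence irreducible, $I$ and $U$ are empty.

Let $\delta(U)>0$. Then $L(G[U])\ne U$, so $\alpha(L(G[U]))<|I|$ by Theorem \ref{t:larson}. Choose $v\in I\setminus L(G[U])$. We have $\alpha(U\setminus N[v])=\alpha(U)-1$, and so $\delta(U\setminus N[v])\le\delta(U)-1$ by Lemma \ref{l:drop}. Apply the Shield Lemma with $P=U$ and $Q=\{v\}$. The set $U\setminus Y_{s+Q}$ is a region of $F_{s+Q}$ and a residue of $U\setminus N[v]$. Its defect is therefore at most $\delta(U)-1$, and it is empty by induction. Now \eqref{e:finish} applies.
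\end{proof}

It remains to follow a decomposition of a region. This cannot simply be done one bag at a time: the current set $X_s$ may already contain part of the next bag, and then (R2) does not apply. Instead we jump to the first separator that $X_s$ misses entirely. Every separator that was passed over has lost a vertex, and this permits an induction on the width.

\begin{lem}\label{l:width}
Let $H$ be an induced subgraph of $G$, and let $U$ be a residue of $V(H)$ that is a region of $F_s$. Then $U=\emptyset$ in each of the following cases:
\begin{enumerate}
\item $H$ has KE-pathwidth at most $k$ and $|S_s|+k(k+2)\le K$;
\item $H$ has KE-treewidth at most $k$ and $|S_s|+k(\lfloor\log_2n\rfloor+2)\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $H$ and a decomposition of KE-width at most $k$. Each of the three claims below concerns all states $s$, and all residues $U$ of $V(H)$ that are regions of $F_s$. In each proof a generator $I$ of $U$ is fixed.

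\smallskip
\emph{Claim 1. If $U\cap B=\emptyset$ and $|S_s|+k\le K$, then $U=\emptyset$.}

Each set $U\cap W_i$ is shielded by the empty set. By the Shield Lemma it is a region of $F_s$ and a residue of $V(H)$. So we may assume that $U$ lies in the interior of a single bag $W_i$. Let $R$ be a witness for $U$ in $V(H)$. Then $R\cup I$ is a MIS of $H$.

Let $C=C_i(R\cap\partial_i)$. Then $U\subseteq C$, and the part of $R\cup I$ in the interior of $W_i$ is $(R\cap C)\cup I$. Replacing this part by any independent subset of $C$ preserves independence, so it is a MIS of $G[C]$. Hence $U$ is a residue of $C$, with witness $R\cap C$. It follows that $\delta(U)\le\delta(C)\le k$, and Lemma \ref{l:defect} applies.

\smallskip
\emph{Claim 2. Suppose the decomposition is a path $W_1,\dots,W_m$. If $|U\cap W_i\cap W_{i+1}|\le j$ for $1\le i<m$, and $|S_s|+j(j+1)+k\le K$, then $U=\emptyset$.}

We use induction on $j$. The case $j=0$ is Claim 1, so let $j\geq1$. Put $Q_i=U\cap W_i\cap W_{i+1}$ for $1\le i<m$, and $Q_0=Q_m=\emptyset$. For $0\le i\le m$ put $P_i=U\cap(W_1\cup\dots\cup W_i)$. Then $Q_i\subseteq P_i$ and $Q_i$ shields $P_i$. Call $i$ \emph{good} if $P_i\subseteq Y_{s+Q_i}$. The index $0$ is good. If $m$ is good then $U\subseteq Y_s$, and so $U=\emptyset$. It is therefore enough to show that each good index $a<m$ is followed by another.

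Let $r=s+Q_a$, and let $b>a$ be the least index with $Q_b\cap X_r=\emptyset$. There is one, since $Q_m=\emptyset$. Let $t=s+(Q_a\cup Q_b)$. By (R2), $Y_r\subseteq Y_t$. The set $Q_a\cup Q_b$ shields $P_b$. So, by the Shield Lemma, $U'=P_b\setminus Y_t$ is a region of $F_t$ and a residue of $V(H)$. We check that $|U'\cap Q_i|\le j-1$ for every $i$.
\begin{itemize}
\item If $i\le a$, then $Q_i\subseteq P_a\subseteq Y_r\subseteq Y_t$.
\item If $a<i<b$, then some vertex of $Q_i$ lies in $X_r\subseteq Y_t$.
\item If $i\ge b$, then $Q_i\cap P_b\subseteq Q_b\subseteq Y_t$.
\end{itemize}
Also $|S_t|\le|S_s|+2j$, so $|S_t|+(j-1)j+k\le K$. By induction $U'=\emptyset$, that is, $P_b\subseteq Y_t$. Part (2) of the Shield Lemma, with $P=P_b$, $Q=Q_b$ and $Q'=Q_a$, now shows that $b$ is good.

\smallskip
\emph{Claim 3. If $|U\cap B|<2^j$ and $|S_s|+(j+1)k\le K$, then $U=\emptyset$.}

Again we use induction on $j$, starting from Claim 1. Assign each vertex of $U\cap B$ to one node whose bag contains it. There is a node $i$ such that each component of the tree with $i$ deleted receives at most half of these vertices. A component of $H-\partial_i$ either lies in the interior of $W_i$, and so misses $B$, or meets only the bags of one such component of the tree. Hence it contains fewer than $2^{j-1}$ vertices of $U\cap B$.

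Let $Q=U\cap\partial_i$. The vertex set $P$ of any component of $G[U\setminus Q]$ is shielded by $Q$. By the Shield Lemma and induction, $P\setminus Y_{s+Q}=\emptyset$. So $U\subseteq Y_{s+Q}$, and \eqref{e:finish} applies.

\smallskip
Case (1) is Claim 2 with $j=k$. Case (2) is Claim 3 with $j=\lfloor\log_2n\rfloor+1$.
\end{proof}

An assignment of a set $X(G)\subseteq V(G)$ to each graph $G$ is \emph{canonical} if every isomorphism from $G$ to $G'$ carries $X(G)$ to $X(G')$.

\begin{thm}\label{t:main}
For every integer $k\ge0$ and every graph $G$, there is a canonical set $X=X_k(G)\subseteq V(G)$ with these properties:
\begin{enumerate}
\item $\alpha(G)=\alpha(G[X])+\alpha(G[X^c])$;
\item $X=N[J]$ for a MIS $J$ of $G[X]$, and $\rho_{2k+2}(G[X])=\alpha(G[X])$;
\item $G[X^c]$ is $k$-irreducible;
\item $N[I]\subseteq X$ for every $k$-crown $I$ of $G$. More generally, $X$ contains every vertex that can be removed by repeatedly deleting a $k$-crown of the remaining graph together with its neighbors.
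\end{enumerate}
The sets $X$ and $J$ can be found in time $n^{O(k^2+1)}$, and $X_0(G)=L(G)$.

If KE-treewidth replaces KE-pathwidth in the definition of a $k$-crown, the same statement holds with running time $n^{O(k\log n+1)}$.
\end{thm}

\begin{proof}
Run the procedure with $K=k(k+2)$, or with $K=k(\lfloor\log_2n\rfloor+2)$ in the case of KE-treewidth. Let $s=(\emptyset,\emptyset)$, let $X=X_s$, and let $J$ be its generator. So $F_s=G[X^c]$. The running time is given by Lemma \ref{l:procedure}. The offers in a round depend only on the current sets, and not on their generators or on an ordering of the vertices. Hence $X$ is canonical. When $k=0$ the only state is $s$, and the procedure stops with $X=L(G)$.

The set $X$ is a region of $G$ with generator $J$, which is (2). The union of $J$ and a MIS of $G[X^c]$ is independent, and this gives (1).

Let $I$ be a $k$-crown of $F_s$, and let $U=N_{F_s}[I]$. By Lemma \ref{l:exact}, $U$ is a region of $F_s$. Lemma \ref{l:width}, with $H=G[U]$, shows that $U=\emptyset$. This gives (3).

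For (4), suppose that the set $Z$ of vertices removed so far is a region of $G$ contained in $X$. This is true initially, with $Z=\emptyset$. Let $I$ be a $k$-crown of $G-Z$ and let $U=N_{G-Z}[I]$. Both $U$ and $X\setminus Z$ are regions of $G-Z$, by Lemmas \ref{l:exact} and \ref{l:exchange}. By the Exchange Lemma, $U\setminus X$ is a region of $F_s$ and a residue of $U$. It is empty by Lemma \ref{l:width}, with $H=G[U]$. So $Z\cup U$ is again a region of $G$ contained in $X$, and (4) follows by induction.
\end{proof}

For $k=0$ the equality in (2) says that $G[X]$ is KE. For larger $k$ the set $X$ may contain more than (4) requires; it is not claimed to be the smallest set with these properties.

\section{An application: Minor-Closed Classes}\label{s:minor}

Let $\mathcal C$ be a class of graphs. A local maximum independent set $J$ of $G$ is \emph{$\mathcal C$-exhaustive} if $N[I]\subseteq N[J]$ for every local maximum independent set $I$ with $G[N[I]]\in\mathcal C$. The graph $G$ is arbitrary and need not belong to $\mathcal C$. Every MIS is $\mathcal C$-exhaustive, so the only question is how quickly such a set can be found. When $\mathcal C$ is the class of KE graphs, a maximum critical independent set will do.

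Robertson and Seymour proved that the graphs excluding a fixed forest as a minor have bounded pathwidth \cite{RS1}, and that those excluding a fixed planar graph have bounded treewidth \cite{RS5}.

\begin{cor}\label{c:minor}
Let $\mathcal C$ be closed under minors. The problem of finding a $\mathcal C$-exhaustive set in an arbitrary graph
\begin{enumerate}
\item can be solved in polynomial time if $\mathcal C$ omits a forest,
\item can be solved in time $n^{O(\log n)}$ if $\mathcal C$ omits a planar graph, and
\item is NP-hard if $\mathcal C$ contains every planar graph.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{t:main} and the two results just quoted. For (3), let $G$ be planar. A MIS $I$ of $G$ has $N[I]=V(G)$. So a $\mathcal C$-exhaustive set $J$ has $N[J]=V(G)$, and is itself a MIS. Finding a MIS in a planar graph is NP-hard \cite{GJ}.
\end{proof}

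Thus, unless every problem in NP can be solved in quasi-polynomial time, Theorem \ref{t:main} covers every minor-closed class for which a quasi-polynomial algorithm exists.

Two further strengthenings suggest themselves. One is a running time $f(k)n^{O(1)}$. The other is to drop the width hypothesis and keep only its consequence, Lemma \ref{l:exact}. After all, Theorem \ref{t:larson} handles the class of all graphs with $\rho_2=\alpha$. A single construction shows that both are unlikely.

\begin{thm}\label{t:hard}
Let $\mathcal P_k$ be the class of graphs of pathwidth at most $k$, and let $\mathcal R$ be the class of graphs with $\rho_3=\alpha$.
\begin{enumerate}
\item If a $\mathcal P_k$-exhaustive set can be found in time $f(k)n^{O(1)}$, for a computable function $f$, then $\mathrm{FPT}=\mathrm W[1]$.
\item Finding an $\mathcal R$-exhaustive set is NP-hard.
\end{enumerate}
\end{thm}

\begin{proof}
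Let $\Gamma$ be a graph whose vertices are partitioned into $k$ non-empty classes. Call an independent set of $\Gamma$ a \emph{solution} if it meets every class. Deciding whether a solution exists is NP-hard, and is W[1]-hard with parameter $k$ \cite[Chapter 13]{Cygan}.

Construct $G$ as follows, using a familiar chain of triangles as a selection gadget. Order each class linearly. For each vertex $v$ of $\Gamma$ take a clique $T_v=\{a_v,x_v,b_v\}$, omitting $a_v$ if $v$ is first in its class and $b_v$ if it is last. Join $b_v$ to $a_w$ whenever $w$ is the successor of $v$. For each edge $uv$ of $\Gamma$ add two new vertices and the path $x_u\,y_{uv}\,y_{vu}\,x_v$. The sets $T_v$ and $\{y_{uv},y_{vu}\}$ partition $V(G)$ into cliques of order at most $3$, which we call \emph{cells}.

Suppose an independent set $M$ of $G$ meets every cell. Then $\{v:x_v\in M\}$ is a solution. It is independent in $\Gamma$, because $M$ meets each cell $\{y_{uv},y_{vu}\}$. If it missed a class, then $M$ would contain $b_v$ for the first vertex $v$ of that class, then for the second, and so on, and could not meet the last cell $T_v$ of the class.

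Suppose now that $\Gamma$ has a solution $Z$, which may be taken to have one vertex in each class. Form a set $I$ by taking, for each $u\in Z$,
\begin{itemize}
\item the vertex $x_u$,
\item $b_v$ for each $v$ before $u$ in its class, and $a_v$ for each $v$ after $u$, and
\item $y_{vu}$ for each neighbor $v$ of $u$ in $\Gamma$.
\end{itemize}
Then $I$ is independent, and $N[I]$ is the union of the cells that $I$ meets. These include all the $T_v$. So $I$ is a local maximum independent set. Adding one vertex from each remaining cell preserves independence. Hence $\alpha(G)$ is the number of cells. Each cell has weight at most $1$ in a $3$-system, so $G\in\mathcal R$.

To obtain a path decomposition of $G[N[I]]$, go through the vertices $v$ of $\Gamma$ in order, class by class. For each $v$, list the bag $T_v$, then a bag $T_v\cup\{y_{uv},y_{vu}\}$ for each neighbor $u\in Z$ of $v$, and then $\{b_v,a_w\}$ if $v$ has a successor $w$. Add the $k$ vertices $x_u$, $u\in Z$, to every bag. This shows that $G[N[I]]\in\mathcal P_{k+4}$.

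Let $J$ be $\mathcal P_{k+4}$-exhaustive or $\mathcal R$-exhaustive. If $\Gamma$ has a solution, then in either case $N[J]$ contains every $x_v$. Extend $J$ to a MIS $M$ of $G$. Then $M$ meets every cell and $M\cap N[J]=J$. So $\{v:x_v\in J\}=\{v:x_v\in M\}$ is a solution. Therefore $\Gamma$ has a solution exactly when $\{v:x_v\in J\}$ is one. This can be checked in polynomial time, and both statements follow.
\end{proof}

Two questions are left open. The first is whether the running time in Corollary \ref{c:minor}(2) can be made polynomial. The second is whether the exponent $O(k^2)$ in Theorem \ref{t:main} can be lowered to $O(k)$.

\end{document}
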